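\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem*{theo*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\ct}{{\mathcal T}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\sn}{{\mathsf n}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\one}{\vec{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
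\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title{Regrafting the pruned forest of a multi-type L\'evy tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abraham and Delmas proved that the sub-trees removed by pruning a compact
L\'evy tree can be regrafted on a branch so as to form a new L\'evy tree. We
prove this identity for L\'evy trees with finitely or countably many types. The
branching may be non-local and the Grey condition is not needed: we only
require infinite variation and a finite total mass. The pruning now carries a
type, that of the last point it has cut, and we show that its rates are forced.
The procedure can be iterated indefinitely. For one type, this shows that the
cut-tree of every L\'evy tree is a L\'evy tree.
\end{abstract}

\maketitle

\section{Introduction}

A L\'evy tree encodes the genealogy of a continuous state branching process,
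see \cite{lglj,dlg}. Its excursion measure is determined by a branching
mechanism
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}
\left(\ee^{-\lambda r}-1+\lambda r\right)\pi(dr),
\]
and the tree is compact when the Grey condition
$\int^\infty d\lambda/\psi(\lambda)<\infty$ holds. It has a mass measure $m$ on
its leaves and a length measure $\ell$ on its skeleton, and each branching point
$x$ of infinite degree has a size $\Delta_x$.

Abraham and Delmas \cite{ad} let marks fall on this tree at rate
$2\beta\ell+\sum_x\Delta_x\delta_x$ and remove what lies above each mark. Let
$\sigma_q$ be the mass left at time $q$. They take a new branch of length
$\int_0^\infty\sigma_q\,dq$ and graft the sub-tree removed at time $\theta$ at
height $\int_\theta^\infty\sigma_q\,dq$. Their main theorem states that, under
the Grey condition, the result is distributed as the L\'evy tree together with
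the branch leading to a random leaf. The Brownian case is due to Addario-Berry,
Broutin and Holmgren \cite{abh}. It explains the Rayleigh limit of the number of
cuts needed to isolate the root of a large random tree \cite{mm,j}.

It is also proposed in \cite{ad} to iterate the construction, in order to extend
to L\'evy trees the cut-tree identity of Bertoin and Miermont \cite{bm}.
Dieuleveut \cite{d} proved this identity for stable trees. Broutin and Wang
\cite{bw} proved both identities for inhomogeneous continuum random trees. Their
results pass to mixtures of such trees, which include stable trees \cite{w} and
L\'evy trees that are limits of Galton-Watson trees \cite{br}. The inverse
transformation is studied in \cite{adg,bhw}. In all these models, the sub-trees
along the branch to a random leaf come in exchangeable order.

We consider trees whose points have types, each type having its own branching
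mechanism. Exchangeability is then lost. The sub-trees along a branch come in
blocks, one for each arc of constant type, whereas marks with a fixed intensity
remove sub-trees of different types in mixed order. We therefore give a type to
the pruning itself, and call it a \emph{saw}. A node $x$ now has a size
$\Delta_{x,j}$ for each type $j$, and $b_{kj}$ is the rate of mutation from $k$
to $j$. Let $\ell_j$ and $m_j$ be the length and mass measures restricted to
type $j$. A saw of type $j$ cuts the remaining tree at rate
\begin{equation}\label{eq:mu}
\mu_j=2\beta_j\,\ell_j+\sum_x\Delta_{x,j}\,\delta_x+\sum_{k\ne j}b_{kj}\,m_k,
\end{equation}
and obeys the following rule:
\begin{center}
{\sl the saw takes the type of the point it has just cut.}
\end{center}
It starts with the type of a random leaf. The new branch $B^R$ is built from its
tip to its root. While the saw has type $j$, the branch is extended by an arc of
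type $j$, at a speed equal to the remaining mass of type $j$. Each removed
sub-tree is grafted at the current end of the branch. Let $\ct^R$ be the tree so
obtained. Our main result, Theorem \ref{theo:main}, reads as follows.

\begin{theo*}
Let $\ct$ be a L\'evy tree with finitely or countably many types, with infinite
variation in each type and finite total mass. Under the excursion measure, the
saw changes type finitely many times, and $(B^R,\ct^R)$ is distributed as
$(B,\ct)$, where $B$ is the branch leading to a leaf chosen according to the
mass measure. The identity includes the types and the sizes of the nodes.
\end{theo*}

For one type and under the Grey condition, this is the theorem of \cite{ad}. We
assume no compactness, no irreducibility, no moment condition on the production
of other types, and no uniform bound on the coefficients. The rates
\eqref{eq:mu} are forced: no reweighting by a bounded function of the type and
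of the node size has the same property (Proposition \ref{prop:rigid}). The saw
can also be applied again to every removed sub-tree, and so on indefinitely, and
the outcome is still a L\'evy tree (Theorem \ref{theo:iter}). For one type this
carries out the proposal of \cite{ad} without going through mixtures.

\begin{cor*}
The cut-tree of a one-type critical or sub-critical L\'evy tree with infinite
variation is distributed as the L\'evy tree itself, whether or not the Grey
condition holds.
\end{cor*}

A discrete picture explains the rule, although the proofs do not use it. Pick a
spanning tree of a finite set, rooted at $\varrho$, with probability
proportional to $\prod_{x\ne\varrho}p(x,\mathrm{parent}(x))$. Start from a vertex
$x_0$ and resample its parent given all the other parents. Move to the new
parent $x_1$, and continue until $\varrho$ is reached. Every step preserves the
law of the tree. Seen from the original tree, a step removes the sub-tree above
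$x_n$ and chooses the next cut in what remains, with weights $p(x_n,\cdot)$. If
$p(x,y)$ depends only on $y$, this is the cutting procedure of \cite{abh,bw}. In
general, each cut depends on the previous one.

Our preliminary lemmas are multi-type versions of the law of the pruned tree
\cite{adv}, of the Girsanov formula of \cite{ad2} and of the backward
compensator of \cite{adh}. The Laplace transform argument of \cite{ad} is
replaced by a change of time and of measure, in which the changes of type appear
as a killing term. The finiteness of the mass is needed to choose a random leaf.
Infinite variation is, for one type, the condition under which L\'evy trees are
Gromov-Prokhorov limits of Galton-Watson trees \cite{dw}. We do not treat
continuous spatial motions, such as the Brownian snake, for which the mass of
each single type vanishes.

Section \ref{sec:levy} defines multi-type L\'evy trees and their pruning. The
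results are stated in Section \ref{sec:result} and proved in Section
\ref{sec:proof}. Section \ref{sec:constr}, which does not depend on Sections
\ref{sec:result} and \ref{sec:proof}, constructs the trees in the generality we
need.

\section{Multi-type L\'evy trees and their pruning}\label{sec:levy}

\subsection{Notations}

The set $E$ of types is finite or countable. For $u,r\in\R_+^E$, we set
$\la u,r\ra=\sum_ku_kr_k$ and $|r|=\sum_kr_k$, with $0\cdot\infty=0$.
Inequalities and limits of vectors are coordinatewise. We write $e_j$ for the
unit vectors, $\one$ for the constant vector, and $\cc$ for the set of vectors
bounded away from $0$ and $\infty$.

A branching mechanism is a family $\psi=(\psi_i,i\in E)$ of functions from
$\R_+^E$ to $[-\infty,\infty)$ of the form:
\[
\psi_i(u)=\alpha_iu_i+\beta_iu_i^2-\sum_{j\ne i}b_{ij}u_j
+\int\left(\ee^{-\la u,r\ra}-1+u_ir_i\right)\pi_i(dr).
\]
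Here $\alpha_i,\beta_i,b_{ij}\ge0$, and $\pi_i$ is a $\sigma$-finite measure on
$\R_+^E\setminus\{0\}$ with $\int(r_i\wedge r_i^2)\,\pi_i(dr)<\infty$. The
function $\psi_i$ is non-increasing in $u_j$ for $j\ne i$, so that
$\psi_i(u)\le\psi_i(u_ie_i)$. We consider two assumptions.
\begin{itemize}
\item[(H1)] For every $i$, either $\beta_i>0$ or $\int r_i\,\pi_i(dr)=\infty$.
\item[(H2)] There are vectors $v^n\in\R_+^E$ with $v^n\to0$ and
$\inf_i\psi_i(v^n)>0$ for every $n$.
\end{itemize}
Assumption (H1) is infinite variation, and is always in force. We shall see that
(H2) is exactly the condition for a finite total mass. For one type, (H2) always
holds and (H1) is weaker than the Grey condition. We call $z\in\R_+^E$
\emph{admissible} if $\psi(v)\ge z$ for some $v\in\R_+^E$.

Define a diagonal matrix $D(u)$, and a matrix $B(u)$ with null diagonal, by:
\[
D_i(u)=\alpha_i+2\beta_iu_i+\int r_i\bigl(1-\ee^{-\la u,r\ra}\bigr)\pi_i(dr),
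\qquad
B_{ij}(u)=b_{ij}+\int r_j\,\ee^{-\la u,r\ra}\pi_i(dr).
\]
Thus $D-B$ is the differential of $\psi$. We set
$G=\sum_{n\ge0}(D^{-1}B)^nD^{-1}$. Every term of this series is non-increasing
in $u$, and
\begin{equation}\label{eq:G}
G=D^{-1}(I+BG)=(I+GB)D^{-1}.
\end{equation}
By (H1), $D_i(u)\to\infty$ when $u_i\to\infty$. If $\psi(v)$ is finite, then
$\int(1\wedge\sum_{k\ne i}v_kr_k)\,\pi_i(dr)$ and $D_i(v)$ are finite for all
$i$. In that case $\psi^v=\psi(\cdot+v)-\psi(v)$ is a branching mechanism
satisfying (H1). It has the same $\beta$ and $b$, and $\alpha_i$ and $\pi_i$ are
replaced by $D_i(v)$ and $\ee^{-\la v,r\ra}\pi_i(dr)$.

\subsection{Typed real trees}

Let $(T,d,\emptyset)$ be a complete separable rooted real tree such that
$T\setminus\{\emptyset\}$ is connected. Its skeleton is the set of points other
than the root and the leaves, and $\ell$ is its length measure. A \emph{typed
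tree} is such a tree together with:
\begin{itemize}
\item a finite non-zero diffuse measure $m$ on the leaves, such that the
sub-tree spanned by $\emptyset$ and the support of $m$ is dense;
\item a function $\tau$ from the skeleton to $E$ which, for $m$-a.e.\ $x$, is
left-continuous with finitely many jumps along $\rb\emptyset,x\lb$. Its first
value is the type of $T$, and its last value defines $\tau(x)$;
\item sizes $\Delta_x\in\R_+^E$, which vanish except at countably many points of
the skeleton, called nodes.
\end{itemize}
The mass of $T$ is the vector $\sigma=\sigma(T)$, with $\sigma_j=m(\tau=j)$.
Isomorphic trees are identified. As in \cite{lvw}, the measurable structure is
the one given by $|\sigma|$ and by the law of the sub-trees spanned by points
sampled from $m$, here with their types and sizes.

\subsection{Bushes and spines}

A \emph{bush} $S=(k,r,\sum_l\delta_{T_l})$ consists of a type $k$, a size
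$r\in\R_+^E$ and a countable, possibly empty, family of typed trees, called its
\emph{components}. One should picture the components joined at a point of type
$k$ and size $r$. A tree $T$ of type $k$ is identified with $(k,0,\delta_T)$.

A \emph{segment} of type $k$ is a pair $Z=(h,\sum_l\delta_{(t_l,S_l)})$. It is
the interval $[0,h]$, of type $k$, with bushes $S_l$ of type $k$ grafted at
distinct points $t_l\in(0,h)$. A \emph{spine} is a sequence
\[
\cz=(Z_0,S_1,Z_1,\dots,S_n,Z_n),
\]
where $Z_l$ is a segment of type $i_l$, $i_l\ne i_{l-1}$, and $S_l$ is a bush of
type $i_{l-1}$. The segments are put end to end to form a branch, from the root
to the tip, and $S_l$ is grafted between $Z_{l-1}$ and $Z_l$. The type of the
spine is $i_0$. The mass $\sigma$ of a bush, segment or spine is the sum of the
masses of its components.

For a typed tree $T$ and $m$-a.e.\ $x$, the decomposition of $T$ along
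$\lb\emptyset,x\rb$ is a spine $\cz(T,x)$ with mass $\sigma(T)$. Grafting gives
back $(T,x)$.

\subsection{Excursion measures and Bismut decomposition}

For each $i$, let $\N_i$ be a measure on trees of type $i$ with
$\N_i[1\wedge|\sigma|]<\infty$. Let $\P_{k,r}$ be the law of the bush of type
$k$ and size $r$ whose components form a Poisson point measure with intensity
$\sum_lr_l\N_l$. Define the bush measures:
\[
\bN_{kk}=2\beta_k\N_k+\int r_k\,\pi_k(dr)\,\P_{k,r},\qquad
\bN_{kj}=b_{kj}\P_{k,0}+\int r_j\,\pi_k(dr)\,\P_{k,r}\quad(j\ne k).
\]
Let $\nu_k$ be the measure on segments of type $k$ under which $h$ has density
$\ee^{-\alpha_kh}$ and, given $h$, the bushes form a Poisson point measure with
intensity $\ind_{(0,h)}(t)\,dt\,\bN_{kk}$. Summing over sequences of types with
$i_l\ne i_{l-1}$, we set:
\[
\B_{i,j}=\sum_{n\ge0}\ \sum_{i_0=i,\,i_1,\dots,\,i_n=j}
\nu_{i_0}\otimes\bN_{i_0i_1}\otimes\nu_{i_1}\otimes\cdots\otimes
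\bN_{i_{n-1}i_n}\otimes\nu_{i_n},
\qquad \B_i=\sum_j\B_{i,j}.
\]
The Mecke formula for Poisson measures gives two splitting rules.
\begin{itemize}
\item[(S1)] Splitting the spine at a point chosen according to the length
measure on its arcs of type $k$ turns $\B_i$ into $\B_{i,k}\otimes\B_k$.
\item[(S2)] Splitting it at a bush, chosen according to the counting measure,
turns $\B_i$ into $\sum_{k,l}\B_{i,k}\otimes\bN_{kl}\otimes\B_l$.
\end{itemize}

\begin{defi}
The family $(\N_i,i\in E)$ is a \emph{L\'evy family} for $\psi$ if, for every
$i$ and every measurable $F\ge0$:
\begin{equation}\label{eq:Bismut}
\N_i\left[\int m(dx)\,F(\cz(\ct,x))\right]=\B_i[F].
\end{equation}
\end{defi}

For one type and under the Grey condition, the excursion measure of the usual
L\'evy tree satisfies \eqref{eq:Bismut}. This is its Bismut decomposition, see
\cite[Theorem 4.5]{dlg} and \cite[Section 2]{ad}, the size of a node being a
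function of the bush above it. By the next proposition, our trees are then the
usual ones.

\begin{prop}\label{prop:exist}
A L\'evy family for $\psi$ exists if and only if {\rm(H2)} holds, and it is then
unique. In that case every bounded vector is admissible. For admissible $z$, the
set $\{v\in\R_+^E;\ \psi(v)\ge z\}$ has a smallest element $u(z)$, and
\[
\psi(u(z))=z,\qquad \N_i\bigl[1-\ee^{-\la z,\sigma\ra}\bigr]=u_i(z).
\]
For $z\in\cc$, we have
$\N_i[\sigma_j\ee^{-\la z,\sigma\ra}]=G_{ij}(u(z))<\infty$.
\end{prop}

From now until Section \ref{sec:constr} we assume (H2). Since $u(\one)$ has
positive coordinates and $\psi(u(\one))$ is finite, $\psi(qe_j)$ is finite for
all $q$ and $j$. Since $\psi_k(u_k(te_k)e_k)\ge t$, we have
$u_k(te_k)\to\infty$ as $t\to\infty$. With (H1), this gives:
\begin{equation}\label{eq:infinite}
\N_k[\sigma_k>0]=\infty\quad\text{and}\quad\bN_{kk}[\sigma_k>0]=\infty.
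\end{equation}

\subsection{Iterated decompositions}\label{sec:array}

The \emph{label} of a tree is the pair formed by its type and its mass. The
\emph{profile} of a spine is obtained by replacing each component by its label.
We number the labels by decreasing total mass, breaking ties at random; the
numbering plays no role. An \emph{array} $\bp=(p_w)$ is a family of profiles
indexed by the finite words of positive integers, such that the type and the
mass of $p_{wl}$ are given by the $l$-th label of $p_w$.

Graft the branch of each $p_{wl}$ on that of $p_w$, at the place of the $l$-th
label, and take the completion. Let $\bar m$ be the measure on infinite words
which gives mass $|\sigma(p_w)|$ to the words beginning with $w$. Each infinite
word traces a path from the root. If $\bar m$-almost every such path has finite
length, we endow the tree with the image of $\bar m$ under the endpoint map, and
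denote it by $\Gamma(\bp)$.

\begin{lem}\label{lem:array}
Consider a randomized rule which maps a tree to a spine with the same type and
mass, and which sends $|\sigma|\,\N_i$ to $\B_i$ for every $i$. Apply it to
$\ct$, then independently to every component of the spine obtained, and so on.
Under $\N_i$, the resulting array $\bp$ has a distribution $\A_i$ which does not
depend on the rule, and $\Gamma(\bp)$ has distribution $\N_i$. Moreover, the
masses of the profiles tend to $0$ along $\bar m$-almost every infinite word.
\end{lem}

Proposition \ref{prop:exist} and Lemma \ref{lem:array} are proved in Section
\ref{sec:constr}.

\subsection{Pruning with a fixed type}\label{sec:prune}

For $x$ in the skeleton of $T$, let $S^x$ be the bush of type $\tau(x)$ and size
$\Delta_x$ formed by the sub-trees above $x$. Let $T^{-x}$ be what is left when
these sub-trees are removed and $\Delta_x$ is set to $0$. For a leaf $x$, we set
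$T^{-x}=T$ and $S^x=(\tau(x),0,0)$.

Fix $j\in E$. Given $\ct$, consider a Poisson point measure of marks
$(\theta,x)$ with intensity $d\theta\,\mu_j(dx)$ on $\R_+\times\ct$, where
$\mu_j$ is given by \eqref{eq:mu}. The pruned tree $\ct_q$ is the set of points
with no strict ancestor marked by time $q$, the sizes of the marked points being
set to $0$. A mark $(\theta,x)$ is a \emph{cut} if no earlier mark lies on
$\lb\emptyset,x\rb$. The type of the cut is $\tau(x)$, and it removes the bush
$S_\theta=S^x(\ct_{\theta-})$.

The measure $\mu_j$ is finite on almost every ancestral line, by
\eqref{eq:Bismut} and because $D_k(e_j)<\infty$ for all $k$. Hence:
\begin{equation}\label{eq:masses}
\sigma(\ct_\theta)=\sigma(\ct_q)+\sum_{\theta<\theta'\le q}\sigma(S_{\theta'})
\qquad\text{for }0\le\theta\le q.
\end{equation}
Let $\zeta\in[0,\infty]$ be the time of the first cut whose type is not $j$. For
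$q\le\zeta$, let $Z_q$ be the segment of type $j$ and length
$\int_0^q\sigma_j(\ct_{\theta'})\,d\theta'$ which carries, for each cut at a time
$\theta<q$, the bush $S_\theta$ at height
$\int_\theta^q\sigma_j(\ct_{\theta'})\,d\theta'$.

\section{Statement of the main results}\label{sec:result}

The saw works in stages. A stage of type $j$ prunes the current tree as in
Section \ref{sec:prune} until time $\zeta$, and produces the segment $Z_\zeta$.
If $\zeta=\infty$, it is the last stage. Otherwise it also produces the bush
$S_\zeta$. The next stage then starts from $\ct_\zeta$, with fresh marks and with
the type of $S_\zeta$. Given $\ct$, the first stage has type $j$ with
probability $\sigma_j/|\sigma|$.

Listing the segments and bushes from the last one produced to the first, we get
a spine $\cz^R$. It describes the pair $(B^R,\ct^R)$ of the introduction. Let
also $\cz^B=\cz(\ct,U)$, where $U$ has law $m/|\sigma|$ given $\ct$.

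\begin{theo}\label{theo:main}
Assume {\rm(H1)} and {\rm(H2)}, and let $i\in E$. Then, $\N_i$-a.e., there are
finitely many stages, the last one has type $i$, and $\cz^R$ is a spine with
mass $\sigma(\ct)$. For every measurable $F\ge0$, we have:
\[
\N_i\left[F(\cz^R)\right]=\N_i\left[F(\cz^B)\right].
\]
\end{theo}

In particular, the successive types of the saw, and the lengths it builds in
each of them, are distributed as the types and lengths met on the way from a
random leaf to the root. The next result shows that the rates cannot be changed.

\begin{prop}\label{prop:rigid}
Let $(w_j,j\in E)$ be bounded measurable non-negative functions on
$E\times\R_+^E$. Run the saw with $\tilde\mu_j(dx)=w_j(\tau(x),\Delta_x)\,
\mu_j(dx)$ in place of $\mu_j$. If the conclusion of Theorem \ref{theo:main}
holds for this saw under $\N_i$, then $\tilde\mu_j=\mu_j$ for every $j$,
$\N_i$-a.e.
\end{prop}

Now apply the saw to $\ct$, then independently to each component of $\cz^R$, and
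so on. Let $\bp^R$ be the array of the profiles obtained.

\begin{theo}\label{theo:iter}
Assume {\rm(H1)} and {\rm(H2)}. Under $\N_i$, the tree $\Gamma(\bp^R)$ has
distribution $\N_i$.
\end{theo}

Suppose finally that there is one type, and keep all the marks falling on $\ct$.
Let $\theta(x,y)$ be the time of the first mark on $\rb x,y\lb$, and let
$\sigma_q(x)=m(\{y;\ \theta(x,y)>q\})$. Set $x_0=\emptyset$ and, given $\ct$, let
$x_1,x_2,\dots$ be independent with law $m/\sigma$. Following \cite{bm}, the
cut-tree is defined by the distances, for distinct $n,l\ge1$:
\[
d^{\rm cut}(0,n)=\int_0^\infty\sigma_q(x_n)\,dq,\qquad
d^{\rm cut}(n,l)=\int_{\theta(x_n,x_l)}^\infty
\bigl(\sigma_q(x_n)+\sigma_q(x_l)\bigr)\,dq.
\]

\begin{cor}\label{cor:cut}
For one type and under {\rm(H1)}, the pairs
$\bigl(\sigma,(d^{\rm cut}(n,l))_{n,l\ge0}\bigr)$ and
$\bigl(\sigma,(d(x_n,x_l))_{n,l\ge0}\bigr)$ have the same distribution under the
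excursion measure.
\end{cor}

\section{Proof of the main results}\label{sec:proof}

The types $i$ and $j$ are fixed in Sections \ref{sec:prelim} and
\ref{sec:stage}.

\subsection{Preliminary results}\label{sec:prelim}

\begin{lem}\label{lem:tilt}
Let $z$ be admissible and $v=u(z)$. Then $(\ee^{-\la z,\sigma\ra}\N_k,k\in E)$
is the L\'evy family of $\psi^v$, and its bush measures are
$\ee^{-\la z,\sigma\ra}\bN_{kl}$.
\end{lem}

\begin{proof}
Weighting the law of a Poisson measure with intensity $\lambda$ by
$\ee^{-\sum f}$ gives $\exp(-\lambda[1-\ee^{-f}])$ times the law of a Poisson
measure with intensity $\ee^{-f}\lambda$. We take $f=\la z,\sigma\ra$. For
$\P_{k,r}$, the factor is $\ee^{-\la v,r\ra}$. For a segment of type $k$ and
length $h$, it is $\ee^{-h(D_k(v)-\alpha_k)}$. So multiplying \eqref{eq:Bismut}
by $\ee^{-\la z,\sigma\ra}$ gives the same identity for $\psi^v$.
\end{proof}

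The next lemma is the balance between cutting and grafting.

\begin{lem}\label{lem:balance}
For every measurable $F\ge0$, we have:
\begin{equation}\label{eq:balance}
\N_i\left[\int\mu_j(dx)\,F(\ct^{-x},S^x)\right]
=\sum_k\int\N_i(dT)\,\sigma_k(T)\int\bN_{kj}(dS)\,F(T,S).
\end{equation}
Moreover, $\mu_j=0$ $\N_i$-a.e.\ on $\{\sigma_j=0\}$.
\end{lem}

\begin{proof}
The part $b_{kj}m_k$ of $\mu_j$ gives the part $b_{kj}\P_{k,0}$ of $\bN_{kj}$.
For $x$ in the skeleton, we write $1=\int m(dy)/|\sigma(S^x)|$, the integral
being over the descendants $y$ of $x$. We then apply \eqref{eq:Bismut} to $y$
and split the spine at $x$. By \eqref{eq:Bismut} again, a spine with
distribution $\B_{i,k}$ describes a tree with distribution $\sigma_k\N_i$. So
the lower part has the required distribution.

For the part $2\beta_j\ell_j$, rule (S1) shows that $S^x$ has distribution
$2\beta_j|\sigma|^{-1}\cdot|\sigma|\N_j=2\beta_j\N_j$. For the nodes of type $k$,
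rule (S2) shows that $S^x$ is a bush $S$ with one added component $T'$, under
the measure:
\[
\int r_j\,\pi_k(dr)\ \P_{k,r}(dS)\sum_lr_l\,\N_l(dT')\,
\frac{|\sigma(T')|}{|\sigma(S)|+|\sigma(T')|}\cdot
\]
By the Mecke formula, and since $\sigma\ne0$ $\P_{k,r}$-a.s.\ for $r\neq0$, the
enlarged bush has distribution $\int r_j\,\pi_k(dr)\,\P_{k,r}$. This proves
\eqref{eq:balance}.

By \eqref{eq:balance} and \eqref{eq:infinite}, we have
$\N_i[\mu_j(\ct);\sigma_j=0]=\sum_{k\ne j}b_{kj}\,\N_i[\sigma_k;\sigma_j=0]$.
Suppose $b_{kj}>0$ and set $v=u(\one+te_j)$. Then $\psi_j(v_je_j)\ge t$ and
$\psi_k(v_ke_k)\ge b_{kj}v_j$, so that $D_k(v)\to\infty$ as $t\to\infty$. By
dominated convergence,
$\N_i[\sigma_k\ee^{-|\sigma|-t\sigma_j}]=G_{ik}(v)\to0$. Thus
$\N_i[\sigma_k;\sigma_j=0]=0$.
\end{proof}

For $q>0$, we denote by $\N^q_k$ and $\bN^q_{kl}$ the measures associated with
$\psi^{qe_j}$.

\begin{lem}\label{lem:pruned}
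Under $\N_i$, $\ct_q$ is a typed tree with distribution $\N_i^q$. Moreover,
a.e.\ on $\{\zeta>q\}$, $\sigma_j(\ct)>0$ implies $\sigma_j(\ct_q)>0$.
\end{lem}

\begin{proof}
For the moment, replace $\ct_q$ by the closed sub-tree spanned by its mass, and
discard it if this mass is zero. Given $\ct$, a leaf $x$ belongs to $\ct_q$ with
probability $\exp(-q\mu_j(\lb\emptyset,x\lb))$. On this event, the components
along its ancestral line are pruned independently. As in Lemma \ref{lem:tilt},
this weight replaces $\pi_k$ by $\ee^{-qr_j}\pi_k$ and $\alpha_k$ by $D_k(qe_j)$
in $\B_i$. Hence the pruned trees form the L\'evy family of $\psi^{qe_j}$.

We apply \eqref{eq:infinite} to this family, for all rational $q$. It shows that
a.e., for every $q$, each non-trivial arc of type $k$ in $\ct_q$ carries bushes
of $\ct_q$ with positive mass of type $k$. An ancestral line has finitely many
marks by time $q$. So if $\lb\emptyset,y\rb$ is unmarked, $\ct_q$ contains a
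small arc in each direction above $y$. It follows that $\ct_q$ has positive mass
and is spanned by it, and the replacement made above has no effect.

If $\sigma_j(\ct)>0$, take a leaf of type $j$, and let $y$ be the origin of the
first arc of type $j$ on its ancestral line. No point of $\rb\emptyset,y\rb$ has
type $j$, so this set is unmarked at time $q$ when $\zeta>q$. Then $\ct_q$
contains an arc of type $j$, and $\sigma_j(\ct_q)>0$.
\end{proof}

Write $\psi(qe_j)=a(q)e_j-c(q)$, with $c_j(q)=0$. Thus:
\[
a(q)=\int_0^qD_j(\theta e_j)\,d\theta,\qquad
c_k(q)=\int_0^qB_{kj}(\theta e_j)\,d\theta\quad(k\ne j).
\]
We set $\gamma_q(s)=a(q)s_j-\la c(q),s\ra$.

\begin{lem}\label{lem:girsanov}
The quantity $\la c(q),\sigma\ra$ is finite a.e.\ under $\N_i$ and $\bN_{kl}$,
and
\begin{equation}\label{eq:girsanov}
\N_i^q=\ee^{-\gamma_q(\sigma)}\N_i,\qquad
\bN^q_{kl}=\ee^{-\gamma_q(\sigma)}\bN_{kl}.
\end{equation}
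Moreover, $\bN_{jj}[1\wedge\la c(q),\sigma\ra]<\infty$, the function
$q\mapsto\bN_{jj}[\,|1-\ee^{-\gamma_q(\sigma)}|\,]$ is locally bounded, and
\begin{equation}\label{eq:Njj}
\bN_{jj}\bigl[1-\ee^{-\gamma_q(\sigma)}\bigr]=D_j(qe_j)-\alpha_j.
\end{equation}
\end{lem}

\begin{proof}
We omit $q$ in $a$, $c$ and $\gamma$. Let $v=u(ae_j)$. From
$\psi_j(v_je_j)\ge a=\psi_j(qe_j)$, we get $v_j\ge q$. The inequality
$\psi^{qe_j}(y)\ge c$ means $\psi(y+qe_j)\ge ae_j$, so its smallest non-negative
solution is $v-qe_j$. By Lemma \ref{lem:tilt}, both $\ee^{-\la c,\sigma\ra}\N^q$
and $\ee^{-a\sigma_j}\N$ are the L\'evy family of $\psi^v$. Therefore:
\[
\ee^{-\la c,\sigma\ra}\N_i^q=\ee^{-a\sigma_j}\N_i,\qquad
\ee^{-\la c,\sigma\ra}\bN_{kl}^q=\ee^{-a\sigma_j}\bN_{kl}.
\]
So $\la c,\sigma\ra$ is finite a.e.\ under $\N_i$ and $\bN_{kl}$. As pruning
decreases masses, the same holds under $\N_i^q$ and $\bN^q_{kl}$, and
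\eqref{eq:girsanov} follows. Next, we write:
\[
1-\ee^{-\gamma(\sigma)}=\bigl(1-\ee^{-a\sigma_j}\bigr)
-\ee^{-\gamma(\sigma)}\bigl(1-\ee^{-\la c,\sigma\ra}\bigr).
\]
The two terms on the right are non-negative. Their integrals under $\bN_{jj}$
are $D_j(v)-\alpha_j$ and $D_j(v)-D_j(qe_j)$, and their sum is at least
$1\wedge\la c,\sigma\ra$. As $D_j(v)$ is finite and non-decreasing in $q$, the
remaining claims follow.
\end{proof}

\begin{lem}\label{lem:back}
Fix $q>0$ and let $\theta$ run from $q$ down to $0$. Consider the filtration
generated by $\ct_q$ and by the pairs $(\theta',S_{\theta'})$ with
$\theta\le\theta'\le q$. Under $\N_i$, the point measure
$\sum\delta_{(\theta,S_\theta)}$ has compensator:
\[
d\theta\,\sum_k\sigma_k(\ct_\theta)\,\bN^\theta_{kj}(dS).
\]
In particular, a.e., finitely many cuts in $(0,q]$ have a type other than $j$.
\end{lem}

\begin{proof}
Let $\Xi_\theta\ge0$ be a function of $\ct_q$ and of the pairs
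$(\theta',S_{\theta'})$ with $\theta<\theta'\le q$. Let $\hat\Xi_\theta(T)$ be
its expectation when the pruning starts from $T$ at time $\theta$. We apply the
Mecke formula to the marks, then Lemma \ref{lem:pruned}, and then
\eqref{eq:balance} for $\psi^{\theta e_j}$, which has the same $\beta$ and $b$.
For $f\ge0$, this gives:
\begin{align*}
\N_i\Bigl[\sum_{\theta\le q}f(\theta,S_\theta)\,\Xi_\theta\Bigr]
&=\int_0^qd\theta\ \N_i^\theta\Bigl[\int\mu_j(dx)\,f(\theta,S^x)\,
\hat\Xi_\theta(\ct^{-x})\Bigr]\\
&=\int_0^qd\theta\,\sum_k\N_i\bigl[\sigma_k(\ct_\theta)\,\Xi_\theta\bigr]\,
\bN^\theta_{kj}[f(\theta,\cdot)].
\end{align*}
Since $\sigma(\ct_\theta)$ is predictable by \eqref{eq:masses}, the first claim
follows. For $k\ne j$, the measure $\bN^\theta_{kj}$ has total mass
$B_{kj}(\theta e_j)$. So the compensator of the number of cuts of other types is
at most $\la c(q),\sigma(\ct)\ra$, which is finite.
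\end{proof}

\subsection{Distribution of one stage}\label{sec:stage}

The next proposition is the main step.

\begin{prop}\label{prop:key}
For every measurable $F\ge0$, we have:
\begin{equation}\label{eq:key}
\N_i\left[\sigma_j\int_0^\zeta dq\,F(\ct_q,Z_q)\right]
=\int\N_i(dT)\,\ind_{\{\sigma_j(T)>0\}}\int\nu_j(dZ)\,F(T,Z).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: change of time.} Fix $q>0$. Let $g\ge0$ vanish on
$\{\sigma_j=0\}$ and satisfy $\N_i[g(\ct_q)]=1$. We work under the probability
measure $\Q=g(\ct_q)\,\N_i$. We run the pruning backward from $q$, with the
clock $t=\int_\theta^q\sigma_j(\ct_{\theta'})\,d\theta'$. This clock is
continuous, strictly monotone and adapted, and it ranges over a finite interval
$[0,h]$. Let $\theta(t)$ be its inverse and $s(t)=\sigma(\ct_{\theta(t)-})$, so
that $d\theta(t)=-dt/s_j(t)$.

By Lemma \ref{lem:back} and \eqref{eq:girsanov}, in the new time the cuts of
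type $j$ have compensator:
\[
dt\ \ee^{-\gamma_{\theta(t)}(\sigma(S))}\,\bN_{jj}(dS),
\]
and the other cuts occur at total rate:
\[
\kappa(t)=\frac1{s_j(t)}\sum_{k\ne j}s_k(t)\,B_{kj}(\theta(t)e_j).
\]
Note that $\int_0^h\kappa(t)\,dt\le\la c(q),s(h)\ra<\infty$.

\emph{Step 2: a martingale.} Let $K_t$ be the number of cuts of type other than
$j$ in $[0,t]$. For $t\le h$, we set:
\[
W_t=\ind_{\{K_t=0\}}\exp\Bigl(\gamma_{\theta(t)}(s(t))-\gamma_q(s(0))
+\alpha_jt\Bigr).
\]
We have
$\partial_\theta\gamma_\theta(s)=D_j(\theta e_j)s_j-\sum_{k\ne j}B_{kj}(\theta
e_j)s_k$. By \eqref{eq:masses} and the Fubini theorem, the exponent has finite
variation. Its drift is $\alpha_j-D_j(\theta(t)e_j)+\kappa(t)$, and it jumps by
$\gamma_{\theta(t)}(\sigma(S))$ when the bush $S$ appears at time $t$. Hence
$dW_t=W_{t-}\,dM_t$, where
\[
M_t=\sum_{t'\le t}\Bigl(\ee^{\gamma_{\theta(t')}(\sigma(S_{\theta(t')}))}-1\Bigr)
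-\int_0^t\bigl(D_j(\theta(t')e_j)-\alpha_j\bigr)dt'
-K_t+\int_0^t\kappa(t')\,dt'
\]
and the sum runs over the cuts of type $j$. By \eqref{eq:Njj}, the first
integral is the compensator of this sum. So $M$ and $W$ are local martingales.

By Lemma \ref{lem:girsanov}, the compensator of the total variation of $M$ is at
most $2(C+\kappa(t))\,dt$, for a constant $C$ depending on $q$. We set:
\[
\eta_n=h\wedge\inf\Bigl\{t;\ t+\int_0^t\kappa(t')\,dt'\ge n\Bigr\}.
\]
If $V$ is continuous, non-decreasing and adapted, with $V_0=0$ and $V\le L$, then
$\Q[\int W\,dV]\le L$. This follows from optional stopping of the non-negative
supermartingale $W$ at the passage times of $V$. So the total variation of $W$
on $[0,\eta_n]$ has expectation at most $2(C+1)n$, and $W$ stopped at $\eta_n$
is a uniformly integrable martingale.

\emph{Step 3: change of measure.} We use the Girsanov theorem for random
measures \cite[Theorem III.3.17]{js}: under $W_{\eta_n}\Q$, the compensator of
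each jump is multiplied by the factor by which this jump multiplies $W$. So, up
to time $\eta_n$, there are only cuts of type $j$, and their compensator is
$dt\,\bN_{jj}(dS)$. The law of $\ct_q$ is unchanged. We extend the point measure
of the cuts after $\eta_n$ by an independent Poisson measure with this
intensity. The extended measure $\Pi$ has a deterministic compensator, continuous
in time. It is therefore Poisson and independent of $\ct_q$
\cite[Theorem II.4.8]{js}.

Given a tree $T$ and such a Poisson measure $\Pi$, let $\bar s(t)$ be
$\sigma(T)$ plus the mass of the atoms of $\Pi$ in $[0,t]$. Define $h_q$ by
\[
\int_0^{h_q}\frac{dt}{\bar s_j(t)}=q,
\]
with $h_q=\infty$ if there is no solution. Let $Z^\Pi(t)$ be the segment of
length $t$ carrying the atoms of $\Pi$ in $(0,t)$. Up to time $\eta_n$, the
processes $s$, $\theta$ and $\kappa$ are functions of $(\ct_q,\Pi)$, with
$s=\bar s$. On $\{\eta_n=h\}$ we thus have $h=h_q$ and $Z_q=Z^\Pi(h_q)$. Since
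$\gamma_0=0$, we also have
$W_h=\ind_{\{\zeta>q\}}\exp(\alpha_jh-\gamma_q(\sigma(\ct_q)))$. We deduce:
\begin{multline*}
\Q\bigl[F(\ct_q,Z_q);\ \zeta>q,\ \eta_n=h\bigr]\\
=\int\N_i^q(dT)\,g(T)\,\ee^{\gamma_q(\sigma(T))}\,
\E\Bigl[\ee^{-\alpha_jh_q}F(T,Z^\Pi(h_q));\ h_q+\int_0^{h_q}\kappa\le n\Bigr].
\end{multline*}
On $\{h_q<\infty\}$, we have $\int_0^{h_q}\kappa\le\la c(q),\bar s(h_q)\ra$,
which is a.s.\ finite by Lemma \ref{lem:girsanov}. We let $n\to\infty$ and use
\eqref{eq:girsanov}. As $g$ is arbitrary, we get:
\begin{multline}\label{eq:fixedq}
\N_i\bigl[F(\ct_q,Z_q);\ \zeta>q,\ \sigma_j(\ct_q)>0\bigr]\\
=\int\N_i(dT)\,\ind_{\{\sigma_j(T)>0\}}\,
\E\bigl[\ee^{-\alpha_jh_q}F(T,Z^\Pi(h_q));\ h_q<\infty\bigr].
\end{multline}

\emph{Step 4: integration in $q$.} On $\{\zeta>q\}$, we have
$\sigma_j(\ct)=\sigma_j(\ct_q)+\sigma_j(Z_q)$. By Lemma \ref{lem:pruned}, this
vanishes when $\sigma_j(\ct_q)=0$. We apply \eqref{eq:fixedq} to
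$(\sigma_j(T)+\sigma_j(Z))F(T,Z)$ and integrate over $q$. The extra factor on
the right is $\bar s_j(h_q-)$. The change of variable $t=h_q$, for which
$dt=\bar s_j(h_q)\,dq$, turns the integral of the expectation into
$\int_0^\infty\ee^{-\alpha_jt}\,\E[F(T,Z^\Pi(t))]\,dt=\nu_j[F(T,\cdot)]$.
\end{proof}

\begin{prop}\label{prop:stage}
Under the measure $\sigma_j\N_i$:
\begin{enumerate}
\item[(a)] on $\{\zeta<\infty\}$, the triple $(\ct_\zeta,S_\zeta,Z_\zeta)$ has
distribution $\sum_{k\ne j}(\sigma_k\N_i)\otimes\bN_{kj}\otimes\nu_j$;
\item[(b)] the event $\{\zeta=\infty\}$ is null if $j\ne i$. If $j=i$, then on
this event $Z_\infty$ has mass $\sigma(\ct)$ and distribution $\nu_j$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:back}, $\zeta$ is positive, and it is the time of a cut when
it is finite. The Mecke formula for the marks gives:
\[
\N_i\bigl[\sigma_jF(\ct_\zeta,S_\zeta,Z_\zeta);\ \zeta<\infty\bigr]
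=\N_i\Bigl[\sigma_j\int_0^\zeta dq\int_{\ct_q}\mu_j(dx)\,
\ind_{\{\tau(x)\ne j\}}F\bigl(\ct_q^{-x},S^x(\ct_q),Z_q\bigr)\Bigr].
\]
We apply \eqref{eq:key}. By the last part of Lemma \ref{lem:balance}, the
indicator $\ind_{\{\sigma_j(T)>0\}}$ can be dropped, and \eqref{eq:balance} then
gives (a).

Evaluate $D$, $B$ and $G$ at $u(\one)$. We have $\nu_j[\ee^{-|\sigma|}]=1/D_j$,
and $\bN_{kj}[\ee^{-|\sigma|}]=B_{kj}$ for $k\ne j$. By (a), \eqref{eq:masses}
and \eqref{eq:G}:
\begin{equation}\label{eq:left}
\N_i\bigl[\sigma_j\ee^{-|\sigma|};\ \zeta=\infty\bigr]
=G_{ij}-\sum_{k\ne j}\frac{G_{ik}B_{kj}}{D_j}=\frac{\ind_{\{i=j\}}}{D_j}\cdot
\end{equation}
This settles the case $j\ne i$.

Let $j=i$. By (H1), $\mu_j$ charges almost every ancestral line, so
$\sigma(\ct_q)\to0$ and $Z_\infty$ has mass $\sigma(\ct)$. Its length is finite,
because \eqref{eq:key} gives
$\N_j[\sigma_j\ee^{-|\sigma|}\int_0^\zeta\sigma_j(\ct_q)\,dq]=G_{jj}/D_j$. Let
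$\lambda$ be the distribution of $Z_\infty$ under
$\sigma_j\ind_{\{\zeta=\infty\}}\N_j$. Write $Z^{\le t}$ and $Z^{>t}$ for the
parts of a segment below and above height $t$. At height
$t=\int_q^\infty\sigma_j(\ct_\theta)\,d\theta$, the upper part of $Z_\infty$ is
$Z_q$, and the lower part is the segment produced from $\ct_q$. Since
$|dt|=\sigma_j(\ct_q)\,dq$, the Markov property at time $q$ and \eqref{eq:key}
give:
\[
\lambda\Bigl[\int_0^hF(Z^{\le t},Z^{>t})\,dt\Bigr]=(\lambda\otimes\nu_j)[F].
\]
For $\rho\ge0$ and $f\ge0$, let
$\Phi(Z)=\exp(-\rho h-\sum_lf(h-t_l,S_l))$. By monotone convergence,
$\Phi(Z^{>t})\to\Phi(Z)$ as $t\downarrow0$. The previous identity yields:
\[
\lambda\Bigl[\ee^{-|\sigma|}\,\frac1\varepsilon
\int_0^{\varepsilon\wedge h}\Phi(Z^{>t})\,dt\Bigr]
=\frac{\lambda[\ee^{-|\sigma|};\ h\le\varepsilon]}{\varepsilon}\ 
\nu_j\bigl[\ee^{-|\sigma|}\Phi\bigr].
\]
The left side tends to $\lambda[\ee^{-|\sigma|}\Phi]$ as $\varepsilon\to0$.
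Taking $\Phi=1$ and using \eqref{eq:left}, we see that the ratio on the right
tends to $1$. Hence $\lambda[\ee^{-|\sigma|}\Phi]=\nu_j[\ee^{-|\sigma|}\Phi]$ for
all such $\Phi$, and $\lambda=\nu_j$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

We work under $|\sigma|\,\N_i$. On the event that the first stage has type $j$,
the tree has distribution $\sigma_j\N_i$. By Proposition \ref{prop:stage}(a), if
this stage ends with a cut of type $k$, the next one starts from a tree with
distribution $\sigma_k\N_i$, and the joint distribution of this tree and of the
output is a product. So the proposition applies again.

Consider the event that there are exactly $n+1$ stages, of successive types
$i_n,\dots,i_0$. By induction, this event is null unless $i_0=i$. In that case
$\cz^R$ has mass $\sigma(\ct)$ on this event, and distribution:
\[
\nu_{i_0}\otimes\bN_{i_0i_1}\otimes\nu_{i_1}\otimes\cdots\otimes
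\bN_{i_{n-1}i_n}\otimes\nu_{i_n}.
\]
Summing, we see that $\cz^R$ has distribution $\B_i$ on the event $\Omega_0$
that there are finitely many stages. In particular:
\[
\N_i\bigl[|\sigma|\ee^{-|\sigma|};\ \Omega_0\bigr]
=\B_i\bigl[\ee^{-|\sigma|}\bigr]=\N_i\bigl[|\sigma|\ee^{-|\sigma|}\bigr]<\infty,
\]
so the complement of $\Omega_0$ is null. By \eqref{eq:Bismut}, $\cz^B$ also has
distribution $\B_i$ under $|\sigma|\,\N_i$. Both spines have mass $\sigma(\ct)$,
and we conclude by dividing by $|\sigma|$. \qed

\subsection{Proof of Proposition \ref{prop:rigid}}

Fix $j,k\in E$, $\delta>0$ and a measurable set $A\subset\R_+^E$. Let $g(S)$ be
the indicator that $S$ has type $k$, has its size in $A$ and, if $k=j$, satisfies
$|\sigma(S)|>\delta$. Start the modified saw with type $j$, and set:
\[
Y_\varepsilon=\sum_{\theta\le\zeta}g(S_\theta)\,I_\varepsilon(\theta),\qquad
I_\varepsilon(\theta)=\ind\Bigl\{\int_0^\theta\sigma_j(\ct_q)\,dq<\varepsilon,\ 
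\sigma_j(\ct_{\theta-})>\sigma_j/2\Bigr\}.
\]
The variable $Y_\varepsilon$ is a function of $\cz^R$. Indeed, the first
condition bounds the distance from $S_\theta$ to the tip, and the second bounds
the mass of type $j$ grafted above $S_\theta$. By assumption,
$\N_i[\sigma_j\ee^{-|\sigma|}Y_\varepsilon]$ is therefore the same for
$\tilde\mu$ and for $\mu$.

Let $R(\theta)=\int_{\ct_\theta}g(S^x(\ct_\theta))\,\tilde\mu_j(dx)$, which
increases to $R(0)$ as $\theta\downarrow0$. By \eqref{eq:balance} and the
boundedness of $w_j$, we have $\N_i[\ee^{-|\sigma|}R(0)]<\infty$. The Mecke
formula gives:
\[
\frac1\varepsilon\,\N_i\bigl[\sigma_j\ee^{-|\sigma|}Y_\varepsilon\bigr]
=\N_i\Bigl[\ee^{-|\sigma|}\,\frac{\sigma_j}{\varepsilon}
\int_0^\zeta R(\theta)I_\varepsilon(\theta)\,d\theta\Bigr].
\]
Now $I_\varepsilon(\theta)=0$ for $\theta>2\varepsilon/\sigma_j$. So the
integrand on the right is at most $2\ee^{-|\sigma|}R(0)$. It tends to
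$\ee^{-|\sigma|}R(0)$ as $\varepsilon\to0$, where we use that $\mu_j=0$ on
$\{\sigma_j=0\}$. Comparing the limits for the two saws, we get:
\[
\N_i\Bigl[\ee^{-|\sigma|}\int g(S^x)\,w_j(k,\Delta_x)\,\mu_j(dx)\Bigr]
=\N_i\Bigl[\ee^{-|\sigma|}\int g(S^x)\,\mu_j(dx)\Bigr]<\infty.
\]
Take $A=\{w_j(k,\cdot)>1\}$ and then $A=\{w_j(k,\cdot)<1\}$, and let
$\delta\to0$. This shows that $w_j(k,\Delta_x)=1$ for $\mu_j$-a.e.\ $x$ of type
$k$. \qed

\subsection{Proof of Theorem \ref{theo:iter} and Corollary \ref{cor:cut}}

By Theorem \ref{theo:main}, the saw is a rule to which Lemma \ref{lem:array}
applies. This proves Theorem \ref{theo:iter}.

Suppose there is one type. The marks which fall on a component after its removal
have not been used so far, and they form a fresh Poisson measure. So a single
Poisson measure on $\R_+\times\ct$ drives the whole iteration. A spine consists
of one segment, and $\nu$ is invariant under the reversal $t\mapsto h-t$. Hence
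the saw followed by this reversal is also a rule to which Lemma \ref{lem:array}
applies. Let $\bp$ be its array, so that $\Gamma(\bp)$ is a L\'evy tree with mass
$\sigma$.

Almost every leaf $x$ lies in a nested sequence of components, removed at times
$\theta_1<\theta_2<\cdots$. We set $\theta_0=0$. This sequence is an infinite
word, and the map from leaves to words sends $m$ to $\bar m$. So $x_1,x_2,\dots$
are mapped to independent leaves of $\Gamma(\bp)$, chosen according to its mass
measure.

Between $\theta_n$ and $\theta_{n+1}$, the mass left in the $n$-th component is
$\sigma_q(x)$. After reversal, the path traced by $x$ therefore follows the
$n$-th branch over a length $\int_{\theta_n}^{\theta_{n+1}}\sigma_q(x)\,dq$. The
masses of the components tend to $0$, so $\sigma_q(x)=0$ for
$q\ge\sup_n\theta_n$. Hence the image of $x$ has height
$\int_0^\infty\sigma_q(x)\,dq$. The paths traced by two leaves $x$ and $y$ part
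at the cut which separates them, that is, at height
$\int_0^{\theta(x,y)}\sigma_q(x)\,dq$. The distances between the root and the
images of the $x_n$ are thus given by $d^{\rm cut}$. \qed

\section{Construction of multi-type L\'evy trees}\label{sec:constr}

For finitely many types, the law of the total mass is studied in \cite{cm}, and
multi-type L\'evy trees are obtained as scaling limits in \cite{ac}. Spines which
carry a bush at each change of type appear in \cite{kp}, and constructions of
trees by recursive grafting of branches in \cite{rw}. We give a direct
construction, which does not rely on these works.

\subsection{The total mass}

\begin{lem}\label{lem:mass}
Assume {\rm(H2)}. Bounded vectors are admissible. For admissible $z$, the set
$\{v;\ \psi(v)\ge z\}$ has a smallest element $u(z)$, and $\psi(u(z))=z$. There
are infinite measures $\sn_i$ on $\{s\in\R_+^E;\ 0<|s|<\infty\}$ such that:
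\[
u_i(z)=\int\bigl(1-\ee^{-\la z,s\ra}\bigr)\sn_i(ds)\quad(z\text{ admissible}),
\qquad
G_{ij}(u(z))=\int s_j\ee^{-\la z,s\ra}\,\sn_i(ds)\quad(z\in\cc).
\]
Finally, $\la u(\one),r\ra<\infty$ for $\pi_k$-a.e.\ $r$, for every $k$.
\end{lem}

\begin{proof}
\emph{The smallest solution.} Let $\psi(w)\ge z$ and $0\le v\le w$. The function
$x\mapsto\psi_k(v+(x-v_k)e_k)$ is finite, continuous and strictly increasing. It
is non-positive at $0$ and at least $z_k$ at $w_k$. Let $\phi_k(v)\le w_k$ be the
point where it equals $z_k$. The map $\phi$ is non-decreasing, so its iterates
$\phi^n(0)$ increase and stay below every such $w$. Their limit $u(z)$ solves
$\psi(u(z))=z$. Passing to the limit in this equation shows also that $u$ is
continuous along increasing sequences with an admissible limit.

By convexity, $\psi(tv)\ge t\psi(v)$ for $t\ge1$. So (H2) implies that bounded
vectors are admissible and that $u(t\one)\to0$ as $t\to0$. Moreover,
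$v=u(t\one)$ satisfies $v\ge t\,u(\one)$ for $t\le1$. Hence:
\[
0\le\psi_k(v)\le\psi_k(v_ke_k)
-\int\ee^{-v_kr_k}\ind_{\{\la u(\one),r\ra=\infty\}}\,\pi_k(dr).
\]
Letting $t\to0$ gives the last claim of the lemma.

\emph{Infinite divisibility.} Let $X^k$ be an $\R^E$-valued L\'evy process with
$\E[\ee^{-\la v,X^k_t\ra}]=\ee^{t\psi_k(v)}$. Its $k$-th coordinate has no
negative jumps and, as $\alpha_k\ge0$, it hits $-x$ at a finite time
$\varsigma^k_x$. The other coordinates are subordinators, and we denote by
$Y^k_x$ the vector of their values at that time. Optional stopping gives:
\[
\E\bigl[\exp(-z_k\varsigma^k_x-\la v,Y^k_x\ra)\bigr]=\ee^{-x\phi_k(v)}.
\]
Start from $R^0=xe_i$. Using fresh independent processes at each step, set
$s^n_k=\varsigma^k_{R^n_k}$ and $R^{n+1}=\sum_kY^k_{R^n_k}$. By induction:
\[
\E\bigl[\exp(-\la z,s^0+\dots+s^{n-1}\ra-\la v,R^n\ra)\bigr]
=\exp\bigl(-x\,\phi^n(v)_i\bigr).
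\]
The choice $z=t\one$, $v=u(z)$ and $t\to0$ shows at each step that $R^n$ has
finite coordinates. The choice $v=0$ shows that $\sum_ns^n$ has Laplace transform
$\ee^{-xu_i(z)}$. This is an a.s.\ finite random measure on $E$, because
$u(t\one)\to0$. It is infinitely divisible, because $x$ is arbitrary. The
L\'evy-Khintchine formula for random measures \cite[Chapter 3]{k} gives, for
some $d_i\in\R_+^E$:
\[
u_i(z)=\la z,d_i\ra+\int\bigl(1-\ee^{-\la z,s\ra}\bigr)\sn_i(ds).
\]
This holds for bounded $z$, and then for admissible $z$ by monotone convergence.

\emph{The derivative.} For $y\in\R_+^E$ and $\psi(v)$ finite, convexity gives:
\[
D(v)y-B(v)y\le\psi(v+y)-\psi(v)\le D(v+y)y-B(v+y)y.
\]
Let $z\in\cc$ and let $t>0$ be small. Apply the upper bound to $v=u(z-te_j)$ and
$y=u(z)-v$. We get $y\ge D^{-1}(te_j+By)$, with $D$ and $B$ evaluated at $u(z)$.
By iteration, $y\ge t\,G(u(z))e_j$, so that $G(u(z))$ is finite. Next, apply the
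lower bound to $v=u(z)$ and $y=t\,G(v)e_j$. By \eqref{eq:G}, we get
$\psi(v+y)\ge z+te_j$, and thus $u(z+te_j)\le v+y$. Therefore:
\[
u_i(z+te_j)-u_i(z)\le t\,G_{ij}(u(z))\le u_i(z)-u_i(z-te_j).
\]
Letting $t\to0$ gives $G_{ij}(u(z))=d_{ij}+\int s_j\ee^{-\la z,s\ra}\sn_i(ds)$.
When $z=t\one$ and $t\to\infty$, every $u_k(z)$ and every $D_k(u(z))$ tends to
infinity, so $G_{ij}(u(z))\to0$. Hence $d_i=0$ and $\sn_i$ is infinite.
\end{proof}

\subsection{Existence}

Assume (H2). The definition of $\B_i$ makes sense with components of any nature,
provided they have a type and a mass. Let $\bar\B_i$ be the measure on profiles
obtained when the components of type $k$ are labels, with intensity $\sn_k$. The
mass is $\bar\B_i$-a.e.\ finite, because $D_k(u(\one))<\infty$ and by the last
claim of Lemma \ref{lem:mass}. For $z\in\cc$, the exponential formula gives
$\bar\B_i[\ee^{-\la z,\sigma\ra}]=\sum_jG_{ij}(u(z))$. By Lemma \ref{lem:mass},
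the mass has distribution $|s|\,\sn_i(ds)$ under $\bar\B_i$.

We define a measure $\A_i$ on arrays as follows. The first profile has
distribution $|\sigma|^{-1}\bar\B_i$. Given the previous generations, each label
$(k,s)$ independently receives a profile with law $\bar\B_k(\cdot\,|\,\sigma=s)$.
An array can be seen as a spine whose components are arrays. Then $|\sigma|\A_i$
is the measure $\B_i$ built from $(\A_k)$. We have to prove the same identity for
the spine traced by a new word $\xi$, chosen according to $\bar m/|\sigma|$.

The first letter of $\xi$ selects a component $\bp''$ of the first spine, with
probability proportional to its total mass. We split the spine at the bush
containing $\bp''$. The upper part is an array $\bp'$. Let $L$ be the lower part,
including the rest of this bush. By (S2) and the Mecke formula, the triple
$(L,\bp',\bp'')$ has distribution:
\begin{equation}\label{eq:swap}
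\frac{|\sigma(\bp')|\,|\sigma(\bp'')|}
{(|\sigma(L)|+|\sigma(\bp')|+|\sigma(\bp'')|)^2}
\sum_{j,l}\Lambda^{jl}_i(dL)\,\A_j(d\bp')\,\A_l(d\bp''),
\end{equation}
where, with all measures built from $(\A_k)$:
\[
\Lambda_i^{jl}=\sum_k\B_{i,k}\otimes\Bigl(2\beta_k\ind_{\{j=l=k\}}\P_{k,0}
+\int r_jr_l\,\pi_k(dr)\,\P_{k,r}\Bigr).
\]
The measure \eqref{eq:swap} is symmetric in $\bp'$ and $\bp''$. Moreover, each of
these two arrays has law $\A_k(\cdot\,|\,\sigma=s)$ given its label $(k,s)$ and
the two other entries of the triple.

We iterate this splitting in two ways. In the first, we record $(L,\bp')$ and the
label of $\bp''$, and continue with $\bp''$. In the second, we record $(L,\bp'')$
and the label of $\bp'$, and continue with $\bp'$. By the two properties above,
the sequences of records have the same distribution. In both cases we concatenate
the successive pieces $L$, adding the recorded array to the last bush of each
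piece.

In the second scheme, the splitting points move up the first spine. They tend to
its tip, since the part above any given point has positive mass and is
eventually selected. So the concatenation is the first spine, and the masses of
the successive labels tend to $0$. In the first scheme, the concatenation is the
decomposition along the path traced by $\xi$. This decomposition is therefore
distributed as the first spine, and the masses along $\xi$ tend to $0$.

In particular, the path traced by $\xi$ has finite length and finitely many
changes of type. Its endpoint is added by the completion, so it is a leaf, and it
is not an atom of the mass measure. Components are dense along every branch, by
(H1) and because the $\sn_k$ are infinite. So $\Gamma(\bp)$ is a typed tree. The
trees attached to the path of $\xi$ are the images under $\Gamma$ of the arrays
attached to it. Hence the images $\N_i$ of $\A_i$ under $\Gamma$ satisfy
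\eqref{eq:Bismut}.

\subsection{Uniqueness}

Let $(\N_i)$ be any L\'evy family, without assuming (H2). Fix $z\in\cc$ and set
$y_i(t)=\N_i[1-\ee^{-t\la z,\sigma\ra}]$. This is finite, and it is positive for
$t>0$ because $\B_i\ne0$. From \eqref{eq:Bismut} and the exponential formula, we
get $\N_i[\sigma_j\ee^{-t\la z,\sigma\ra}]=G_{ij}(y(t))$. Thus $y'=G(y)z$.

The mass is finite $\B_i$-a.e. This forces $D_i(y(1))<\infty$, and
$\la y(1),r\ra<\infty$ for $\pi_i$-a.e.\ $r$. By \eqref{eq:G}, we have
$D(y)y'=z+B(y)y'$. We integrate over $(0,1]$, noting that
$\int_0^1D_i(y)y_i'\,dt\le D_i(y(1))\,y_i(1)<\infty$. The Fubini theorem gives:
\[
\psi_i(y(1))=\int_0^1D_i(y)\,y_i'\,dt-\int_0^1\sum_kB_{ik}(y)\,y'_k\,dt=z_i.
\]
Taking $z=\one/n$ shows that (H2) holds. Replacing $z$ by $tz$ gives
$y(t)\ge u(tz)$. Since $G$ is non-increasing, Lemma \ref{lem:mass} yields
$y'(t)\le G(u(tz))z=\frac{d}{dt}u(tz)$. Hence $y(t)=u(tz)$, and $\sigma$ has
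distribution $\sn_i$ under $\N_i$.

Now take a rule as in Lemma \ref{lem:array}. Let $\A_i^{(n)}$ be the
distribution under $\N_i$ of the label of $\ct$ together with the first $n$
generations of profiles. The measure $\A_i^{(0)}$ is given by $\sn_i$. By the
marking theorem for Poisson measures, $|\sigma|\A_i^{(n+1)}$ is the measure
$\B_i$ built from $(\A_k^{(n)})$. By induction, the array has the distribution
$\A_i$ constructed above.

The map $T\mapsto\cz(T,U)$ is such a rule. We realize its iteration with
independent leaves $U_1,U_2,\dots$ of law $m/|\sigma|$, by using in each
component the first $U_n$ it contains. Then $U_n$ is the tip of a branch within
$n$ generations, so the union of the branches is dense in $\ct$. For $m$-a.e.\
$x$, the $n$-th component containing $x$ is disjoint from the ancestral lines of
$U_1,\dots,U_n$, except for its root. Since the $U_n$ accumulate at $x$, these
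roots converge to $x$. Hence $\ct=\Gamma(\bp)$, and $\N_i$ is the image of $\A_i$
under $\Gamma$. This completes the proofs of Proposition \ref{prop:exist} and
Lemma \ref{lem:array}. \qed

\end{document}
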